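\documentclass{llncs}
\usepackage{cite,hyperref}
\usepackage{amsmath,amsfonts}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\DeclareMathOperator{\key}{key}
\DeclareMathOperator{\est}{est}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\begin{document}
\title{Minimum Rooted Cycle Bases in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
A cycle basis of an undirected graph is rooted if all of its cycles pass through a designated edge or vertex. Eppstein, McCarthy, and Parrish found a minimum weight basis rooted at an edge in $O(mn+n^2\log n)$ expected time. We show that, for nonnegative integer weights on the word RAM, such a basis can be found deterministically in $O(m)$ time, in a compact form from which each cycle can be listed in constant time per edge. Both bounds are optimal. The same algorithm finds shortest pairs of vertex-disjoint paths from one source to all other vertices of an undirected graph in linear time, improving a bound of Suurballe and Tarjan. For real weights, using only additions and comparisons, we obtain deterministic time $O(\min\{m+n\log n,\ m\sqrt{\log n}\log\log n\})$.
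\end{abstract}

\section{Introduction}

A \emph{rooted cycle basis} of an undirected graph is a basis for its cycle space made of simple cycles that share a specified root. In this paper we determine how quickly a rooted cycle basis of minimum total weight can be found in an unweighted or integer-weighted graph.

These bases were introduced by Eppstein, McCarthy, and Parrish~\cite{EMP} for an application in kinematics. The motion of a mechanical linkage is described by one equation for each basis cycle through its ground--input joint, and shorter cycles give simpler equations. For a biconnected graph with $n$ vertices, $m$ edges, and positive weights, their main theorem constructs an optimal basis in $O(mn+n^2\log n)$ expected time. Their deterministic version takes time
\[
O\bigl(mn\log n\,(\log\log n)^2/\log\log\log n+n^2\log^2 n\bigr).
\]
Both versions choose cycles greedily, using Suurballe's disjoint paths algorithm~\cite{Suu}. The total number $K$ of edges in the basis cycles can be $\Theta(mn)$, but it can also be as small as $\Theta(m)$, and even a large basis may have a short description.

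We know of no faster published algorithm for this problem, but a stronger benchmark is implicit in work of Suurballe and Tarjan~\cite{ST}. They find shortest pairs of disjoint paths from one source to all destinations in time $O(m\log_{1+m/n}n)$, a bound now quoted as $O(m+n\log n)$~\cite{Bilo}. After subdividing the edges, this gives the length of the shortest rooted cycle through every edge in $O(m\log n)$ time. However, their algorithm works with directed reduced weights and settles vertices in sorted order. It therefore cannot simply be combined with Thorup's linear-time algorithm for undirected shortest paths~\cite{Tho99}.

\paragraph{New results.}
We allow nonnegative weights, and the root may be an edge or a vertex. All of our algorithms are deterministic.
\begin{itemize}
\item We show that a minimum weight rooted cycle basis can be read off from any shortest path tree of an auxiliary \emph{undirected} graph. This represents the basis in $O(m)$ words, and does not require paths or cycles to have distinct weights (Theorem~\ref{thm:structure}).
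\item Our main result (Theorem~\ref{thm:main}) constructs this representation in $O(m)$ time for integer weights, although the auxiliary graph may have $\Theta(mn)$ edges. The basis can then be written out in the optimal time $O(K)$.
\item As a consequence, the single-source shortest pairs of vertex-disjoint paths problem has a linear-time solution in undirected graphs with integer weights (Corollary~\ref{cor:pairs}).
\item In Appendix~\ref{sec:real} we construct the representation for real weights in time $O(\min\{m+n\log n,\ m\sqrt{\log n}\log\log n\})$. In particular the basis can be written out in $O(mn)$ time, matching its worst-case size.
\end{itemize}

We do not obtain linear time for real weights. As explained in Appendix~\ref{sec:real}, that would imply a linear-time algorithm for undirected shortest paths with real weights, for which the best bound we know of is $O(m+n\log\log\log n)$ expected time~\cite{GH}.

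Our auxiliary graph is a symmetric form of the labeling rule of Suurballe and Tarjan. We search it using Thorup's component hierarchy, which Orlin and V\'egh~\cite{OV} have previously adapted to suitably balanced directed graphs. Both of those searches examine every edge. To avoid doing so, we replace most edges by a sparse network that remains balanced, and we simulate the rest by a linear number of timed queries.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple biconnected graph with $n\ge3$ and edge weights $w$. This loses no generality for a root edge, since a rooted basis exists only if the 2-core is biconnected~\cite{EMP}. We subdivide a root edge, giving one half weight zero, and from now on take the root to be a vertex $r$. \emph{Cycles} are simple, and are \emph{rooted} if they contain $r$. We write $\oplus$ for symmetric difference of edge sets; see~\cite{Survey} for background on cycle spaces.

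Let $T$ be a shortest path tree from $r$, let $d(v)$ be the distance from $r$ to $v$, and let $F$ be the set of $m-n+1$ non-tree edges. A vertex counts as its own ancestor and descendant. A path of $T$ is \emph{vertical} if one end is an ancestor of the other. For $f\in F$, let $Z_f$ be the fundamental cycle of $f$. Its \emph{apex} is the lowest common ancestor of the endpoints of $f$.

We assume that
\begin{equation}\label{eq:strict}
w(e)>0\ \text{ for } e\in E,\qquad |d(u)-d(v)|<w(uv)\ \text{ for } uv\in F.
\end{equation}
To arrange this for integer weights, replace $w$ by $(n+1)w+1$ and compute $T$. Then multiply all weights by $n+1$ again and add one to each non-tree edge. Both steps preserve strict inequalities between cycle weights, and the original weight of a cycle can be recovered by division. A basis of a matroid is minimum exactly when no single exchange improves it, so a rooted basis that is minimum for the new weights is minimum for the old ones.

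Except in Appendix~\ref{sec:real}, we use the standard word RAM with multiplication, with words of at least $\log_2 n$ bits and with each weight fitting in a word. All numbers that we compute fit in $O(1)$ words. In this model $T$ can be found in $O(m)$ time~\cite{Tho99}, and a set of $\log^{O(1)}n$ integers can be maintained under insertions and rank queries in constant time per operation~\cite{PT}. In particular, such a set can be sorted in linear time.

\section{Rooted cycles as shortest paths}

\subsection{The incidence graph}

For $f\in F$, let $P(f)$ be the vertex set of $Z_f$ with its apex removed, except that the apex is kept when it is $r$. We call $d(v)$ the \emph{depth} of $v$, and we give $f=uv\in F$ the depth
\[
d(f)=\tfrac12\bigl(d(u)+d(v)+w(f)\bigr).
\]
The \emph{incidence graph} $B$ has node set $V\cup F$, and an undirected edge $vf$ of length $d(f)-d(v)$ whenever $v\in P(f)$. These lengths are positive by~\eqref{eq:strict}.

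Let $\rho(x)$ be the distance from $r$ to $x$ in $B$, and put
\[
L(x)=\rho(x)+d(x),\qquad \delta(x)=\rho(x)-d(x)\ge0 .
\]
We will show that $L(x)$ is the weight of a shortest rooted cycle through $x$, for every $x\ne r$. The two triangle inequalities for an edge of $B$ say that
\begin{equation}\label{eq:triangle}
\delta(f)\le\delta(v)\quad\text{and}\quad L(v)\le L(f)\qquad\text{for } v\in P(f).
\end{equation}
Along a shortest path $r=z_0,f_1,z_1,f_2,\dots$ in $B$ we have
\begin{equation}\label{eq:tight}
\delta(z_{i-1})=\delta(f_i)<\delta(z_i),\qquad L(z_{i-1})<L(f_i)=L(z_i).
\end{equation}

\begin{lemma}\label{lem:monotone}
Suppose that $\rho(f)$ is finite and that $P(f)$ contains a descendant of a vertex $v\ne r$. Then $L(v)\le L(f)$, and equality implies $v\in P(f)$. Consequently $L(v)\le L(u)$ for every descendant $u$ of $v$.
\end{lemma}

\begin{proof}
On a shortest path to $f$, take the first $f_i$ for which $P(f_i)$ contains a descendant of $v$. The vertex $z_{i-1}\in P(f_i)$ is not a descendant of $v$. Thus $Z_{f_i}$ contains the edge from $v$ to its parent, and $v\in P(f_i)$. It follows that $L(v)\le L(f_i)\le L(f)$, and the last inequality is strict unless $f_i=f$. For the final claim we may assume that $\rho(u)$ is finite, and take $f$ to be the predecessor of $u$ on a shortest path.
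\end{proof}

\subsection{No rooted cycle is shorter}

\begin{lemma}\label{lem:lower}
If a rooted cycle $C$ contains $x\in(V\setminus\{r\})\cup F$, then $w(C)\ge L(x)$. In particular, $B$ is connected.
\end{lemma}

\begin{proof}
Direct the two paths of $C$ that lead from $r$ to $x$ away from $r$; if $x$ is an edge, they stop at its endpoints. Give each arc $uv$ of these paths the reduced weight $w(uv)+d(u)-d(v)\ge0$. The reduced weights sum to $w(C)-2d(x)$, so we must show that their sum is at least $\delta(x)$.

Associate an interval with each arc $uv$. It is empty if $uv$ goes down $T$, it is $[\delta(u),\delta(v))$ if $uv$ goes up $T$, and it is $[\delta(g),\delta(v))$ if $uv$ is a non-tree edge $g$. An interval whose left end is not less than its right end is empty. In the last two cases Lemma~\ref{lem:monotone} gives $L(v)\le L(u)$ and $L(v)\le L(g)$, respectively. The interval therefore has length at most $2(d(u)-d(v))$ or $2(d(g)-d(v))$, which in each case is the reduced weight. It remains to show that the intervals cover $[0,\delta(x))$.

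Fix $\tau$ with $0\le\tau<\delta(x)$, and let $W=\{v\in V:\delta(v)\le\tau\}$, a set containing $r$. Call the nearest ancestor of a vertex in $W$ its \emph{anchor}. Observe that
\begin{quote}
$(*)$\quad if $P(g)\cap W=\emptyset$, then $Z_g$ lies within the vertices of one component of $T-r$, and all its vertices have the same anchor.
\end{quote}
If $x$ is an edge, $(*)$ applies to $x$ by~\eqref{eq:triangle}. So in either case $x$ determines an anchor $a$ and a component of $T-r$. Let $Q$ be the set of vertices of this component that are outside $W$ and have anchor $a$.

If $a\ne r$, choose one of the two directed paths that avoids $a$. If $a=r$, choose one that avoids the unique tree edge from $r$ to $Q$. The chosen path starts outside $Q$ and ends in $Q$, so it has an arc $uv$ with $u\notin Q$ and $v\in Q$. Note that $\delta(v)>\tau$. There are three cases.
\begin{itemize}
\item If $uv$ goes down $T$, then $u=a$, which our choice of path excludes.
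\item If $uv$ goes up $T$, then $u\in W$, so its interval contains $\tau$.
\item If $uv$ is a non-tree edge $g$, then $P(g)$ meets $W$. Otherwise $(*)$ would force $u=a\ne r$, which is again excluded. Hence $\delta(g)\le\tau$ by~\eqref{eq:triangle}, and the interval contains $\tau$.
\end{itemize}
This proves the inequality. As $G$ is biconnected, every vertex and edge lies on a rooted cycle, so all distances in $B$ are finite.
\end{proof}

\subsection{From shortest paths to cycle bases}

A \emph{peak} of a cycle is one of its vertices that is not joined to its parent by a tree edge of the cycle. In particular, $r$ is a peak of every rooted cycle.

\begin{lemma}\label{lem:cycles}
Let $r=z_0,f_1,z_1,\dots,z_{k-1},f_k$ be a shortest path in $B$, and let $C_i=Z_{f_1}\oplus\dots\oplus Z_{f_i}$. Then, for $1\le i\le k$:
\begin{enumerate}
\item[(a)] $C_i$ is a cycle of weight $L(f_i)$ whose peaks are exactly $z_0,\dots,z_{i-1}$.
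\item[(b)] Every vertex $v$ of $C_i$ has $L(v)\le L(f_i)$.
\item[(c)] Every $v\in P(f_i)$ with $L(v)=L(f_i)$ lies on $C_i$, and has the same two incident edges in $C_i$ as in $Z_{f_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. The cycle $C_1=Z_{f_1}$ has apex $r$ and weight $2d(f_1)=L(f_1)$, and the remaining claims about it are immediate.

For the inductive step, write $f=f_{i+1}$ and $z=z_i$, and let $a$ be the apex of $f$. By \eqref{eq:triangle} and~\eqref{eq:tight}, every $u\in P(f)$ has $\delta(u)\ge\delta(z)$. So $P(f)$ contains no peak of $C_i$, and $a\ne r$. It follows that whenever $u\in P(f)$ lies on $C_i$, the whole tree path from $u$ up to $a$ lies on $C_i$. By~(c) this applies to $z$; call its path $S$.

We claim that $Z_f$ and $C_i$ share no vertex outside $S$. A shared vertex $u\in P(f)$ satisfies
\[
2d(u)=L(u)-\delta(u)\le L(z)-\delta(z)=2d(z),
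\]
so it is not a proper descendant of $z$. Suppose that it lies on the other branch of $Z_f$ below $a$. Then both edges of $C_i$ at $a$ are tree edges leading to children in $P(f)$. Thus $a$ is a peak $z_j$ with $1\le j<i$.

Let $e$ be the edge of $Z_{f_j}$ at $z_j$ other than the parent edge of $z_j$. By~(c), it belongs to $C_j$. If $e=f_j$, then $e$ is a non-tree edge of $C_i$ at $a$, a contradiction. Otherwise $e$ leads to a child $c\in P(f_j)$, and
\[
\delta(c)\le L(f_j)-2d(c)<L(z_j)-2d(z_j)=\delta(z_j).
\]
Hence $c$ belongs to none of the sets $P(f_{j+1}),\dots,P(f_{i+1})$. So $e$ survives in $C_i$ and leads to a child outside $P(f)$. This is again a contradiction, and the claim follows.

Since $f\notin C_i$, the claim shows that $C_{i+1}$ is the cycle obtained from $C_i$ by replacing $S$ with the rest of $Z_f$. Its weight is
\[
L(z)+\bigl(2d(f)-2d(a)\bigr)-2\bigl(d(z)-d(a)\bigr)=\delta(z)+2d(f)=L(f).
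\]
The vertex $z$ becomes a peak, the removed and added vertices are not peaks, and no other vertex changes its status. This proves~(a). The added vertices belong to $P(f)$, which proves~(b). Finally, a vertex $v\in P(f)$ with $L(v)=L(f)>L(f_i)$ is not on $C_i$. It is therefore an added vertex, which proves~(c).
\end{proof}

Given a shortest path tree of $B$ rooted at $r$, let $C_f$ be the cycle that Lemma~\ref{lem:cycles} associates with the path to $f\in F$. We call this tree, together with $T$, the \emph{compact form} of the family $\{C_f\}$. It occupies $O(m)$ words.

\begin{theorem}\label{thm:structure}
For any shortest path tree of $B$, the cycles $C_f$ form a minimum weight rooted cycle basis of $G$, of weight $\sum_{f\in F}L(f)$. Each of them can be listed from the compact form in time proportional to its number of edges.
\end{theorem}

\begin{proof}
The cycle $C_f$ contains $f$, and its other non-tree edges are closer to $r$ in $B$. These $|F|$ cycles are therefore independent, and form a rooted basis of the stated weight.

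For any rooted basis, the square matrix recording which edges of $F$ lie on which basis cycles is nonsingular over $\mathbb{F}_2$. A nonzero term of its determinant matches the edges $f\in F$ with distinct basis cycles containing them. By Lemma~\ref{lem:lower}, that basis weighs at least $\sum_f L(f)$.

To list $C_f$, trace its path $z_0,f_1,\dots,z_{k-1},f_k$ back to $r$, marking the vertices $z_j$ and reporting the edges $f_j$. Then climb $T$ from each endpoint of each $f_j$ until reaching a marked vertex. Every tree edge of $C_f$ lies on exactly one upward path in $C_f$ from an endpoint of a non-tree edge to a peak. By Lemma~\ref{lem:cycles}(a), the climbs report exactly these paths.
\end{proof}

\section{Searching the incidence graph in linear time}

It remains to find a shortest path tree of $B$ without constructing all its edges. Our algorithm has three steps:
\begin{enumerate}
\item Replace the edges of $B$ by a sparse directed network and a collection of very small, possibly dense, subgraphs.
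\item Cluster each small subgraph hierarchically, and give each cluster a constant number of extra nodes that act as a clock.
\item Search all nodes in the order used by Thorup's algorithm. The edges of the small subgraphs are relaxed only in groups, when a clock ticks.
\end{enumerate}
We first multiply all weights by eight, so that the depths defined below are integers.

\subsection{Hubs and patches}

A \emph{piece} of $f\in F$ is a vertical path whose vertices belong to $P(f)$. It \emph{represents} the edges of $B$ that join $f$ to these vertices. A \emph{patch} is a connected subgraph of $T$ together with a set of pieces contained in it. Its \emph{size} is its number of vertices plus its number of pieces. We also view a patch as the subgraph of $B$ that its pieces represent.

A \emph{hub network} is a directed graph with layers $0,\dots,4$, in which each arc goes from one layer to the next. Layer $0$ is $V$, layer $4$ is $F$, and the remaining nodes are \emph{hubs}. We require that a path from $v$ to $f$ exist only when $v\in P(f)$, and we say that such a path represents $vf$. The next lemma uses standard techniques for path queries in trees~\cite{AS,Cha}.

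\begin{lemma}\label{lem:patches}
In $O(m)$ time we can construct a hub network and a family of patches, of total size $O(m)$, that together represent every edge of $B$, such that every patch has size $O(\log\log n)$.
\end{lemma}

\begin{proof}
Each $P(f)$ is a union of at most two pieces, so we may start with no hubs and one patch of size $O(m)$. We show how to replace a patch of size $N$, in $O(N)$ time, by $O(N)$ hubs and arcs together with patches of size $O(\log^3N)$ and total size $O(N)$. Three rounds of this replacement prove the lemma.

Let $\kappa=\lceil\log_2N\rceil^3$. Classify the vertices of the patch by their number of ancestors modulo $\kappa$, and mark the vertices of a class with at most $N/\kappa$ members. The \emph{block} of a marked vertex consists of its $\kappa$ nearest ancestors in the patch, or all of them if there are fewer. The blocks form a forest, in which the parent of a block is the block of the next marked ancestor. Every piece is the union of a possibly empty vertical path of blocks and at most two \emph{short} pieces, of at most $\kappa$ vertices each.

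We represent the paths of blocks by hubs.
\begin{itemize}
\item Layer 1 has a hub for each block, with arcs from its vertices. This takes at most $N$ arcs.
\item Decompose the forest into heavy paths, so that any vertical path meets $O(\log N)$ of them~\cite{SlT}. Layer 2 has a hub for each dyadic interval of each heavy path, with arcs from its blocks. This takes $O((N/\kappa)\log N)$ arcs.
\item Layer 3 has a hub for each vertical path whose number of blocks is a power of two, with arcs from $O(\log^2N)$ dyadic intervals whose union is that path. This takes $O((N/\kappa)\log^3N)=O(N)$ arcs.
\end{itemize}
Any vertical path of blocks is the union of two paths from layer 3, so each piece needs at most two arcs into $F$. Each ancestor needed in this construction is available in constant time during a depth-first traversal that keeps the current root path in an array.

For the short pieces, write down the vertex sequence of an Euler tour of the patch's tree, and insert each short piece after one occurrence of its lowest vertex. Cut this list into segments of $\kappa$ items. The vertices in a segment, together with the last vertex preceding it, form a connected subtree. Adding the $\kappa$ nearest ancestors in the patch of its top vertex gives a subtree of size $O(\kappa)$ that contains all pieces in the segment. These subtrees and pieces are the new patches.
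\end{proof}

Delete the hubs that lie on no path from $V$ to $F$. For a node $x$ on such a path, let $\lo(x)$ be the largest depth of a vertex in $V$ that reaches $x$, and let $\hi(x)$ be the smallest depth of a member of $F$ reachable from $x$. If $x$ is in layer $i$, set
\[
d(x)=\tfrac14\bigl((4-i)\lo(x)+i\hi(x)\bigr).
\]
This agrees with the existing depths in layers $0$ and $4$, and takes linear time to compute. Give each arc $xy$ the length $d(y)-d(x)$.

Let $H$ be the directed graph consisting of the hub network, a reversed copy of it with the same lengths and with new copies of the hubs, and the edges of all patches in both directions. We call the $O(m)$ arcs of the two networks \emph{hub arcs}.

\begin{lemma}\label{lem:balanced}
All arcs of $H$ have positive length, and distances in $H$ between nodes of $V\cup F$ equal those in $B$. Each hub arc of length $\ell$ lies on a closed walk of length at most $8\ell$.
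\end{lemma}

\begin{proof}
By telescoping, a path representing $vf$ has length $d(f)-d(v)$, as does its reversed copy. This proves the claim about distances.

For an arc $xy$ from layer $i$ to layer $i+1$, of length $\ell$, we have
\[
4\ell=(3-i)\bigl(\lo(y)-\lo(x)\bigr)+i\bigl(\hi(y)-\hi(x)\bigr)+\bigl(\hi(y)-\lo(x)\bigr).
\]
The first two terms are nonnegative. Choose $v$ attaining $\lo(x)$ and $f$ attaining $\hi(y)$. Then $xy$ lies on a path representing $vf$, and the third term is the positive length of this path. The path and its reversed copy form a closed walk of length at most $8\ell$ through both $xy$ and its copy.
\end{proof}

We extend $\rho$ to denote distance from $r$ in $H$.

\subsection{Approximate order}

For a connected undirected graph $\Gamma$ with positive integer lengths, let $\beta(u,v)$ be the minimum, over paths from $u$ to $v$, of the length of the longest edge on the path. Thus $\beta(u,v)\le\max\{\beta(u,x),\beta(x,v)\}$ for all $x$.

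Consider the following process. Each node has a \emph{key}, initially zero at one node and infinite at the others. A \emph{scheduler} repeatedly \emph{extracts} a node of finite key that has not been extracted before, and stops when there is none. After $u$ is extracted, we may \emph{offer} to other nodes $v$ values that are at least $\key(u)+\beta(u,v)$. An offer replaces $\key(v)$ if it is smaller and $v$ has not been extracted. Offers need not follow edges of $\Gamma$.

\begin{lemma}\label{lem:scheduler}
For every constant $c$ there is a deterministic scheduler with the following properties.
\begin{enumerate}
\item[(a)] If $u$ is extracted before $v$, their final keys satisfy $\key(u)\le\key(v)+\beta(u,v)$.
\item[(b)] Suppose that the final keys are finite, and differ across each edge of $\Gamma$ by at most $c$ times its length. Then the running time is linear in the size of $\Gamma$ plus the number of offers.
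\end{enumerate}
\end{lemma}

This is an abstraction of Thorup's algorithm, and we prove it in Appendix~\ref{sec:thorup}. By~(a), an offer to a node that was already extracted is at least its key. Therefore \emph{the final key of a node is at most every value offered to it}.

\subsection{Clusters and clocks}

The constructions in this subsection are applied separately to each patch.

The \emph{skeleton} of a patch is the following subgraph, of size linear in the size of the patch. For each piece of an edge $f$, include the edge from $f$ to the lowest vertex of the piece. For each tree edge $uv$ lying in some piece, choose $g\in F$ of minimum depth among those with a piece in the patch containing $uv$, and include $ug$ and $vg$. Walking up a piece from its lowest vertex shows that
\begin{quote}
$(\dagger)$\quad the ends of a patch edge of length $\ell$ are connected by a path of skeleton edges, each of length at most $\ell$.
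\end{quote}

We next form a hierarchy of \emph{clusters}, each with a \emph{scale} $R$. Initially every node of the patch is a cluster of scale zero. In round $i=0,1,\dots$, call two current clusters adjacent if a skeleton edge of length at most $8^i$ joins them. Partition the non-isolated clusters into stars with at least two members each; an inclusion-minimal edge cover gives such a partition. Merge each star into a cluster of scale $8^i$, whose \emph{children} are the members of the star. Stop when no skeleton edge joins different clusters. The total number of clusters is at most twice the number of nodes.

Any two nodes of a cluster $X$ are connected by a skeleton path of length at most $4R(X)$, whose edges have length at most $R(X)$. This follows by induction, since $3\cdot4\cdot8^{i-1}+2\cdot8^i\le4\cdot8^i$. In particular, each of $d$ and $\rho$ varies by at most $4R(X)$ on $X$.

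We treat the two directions of the patch separately. Put $h=d$ for the arcs from $V$ to $F$, and $h=-d$ for the arcs from $F$ to $V$. In either case an arc $uv$ has length $h(v)-h(u)$. Fix one direction, and let $h(X)=\min_{v\in X}h(v)$. A \emph{source} of $X$ is the tail of a patch arc in this direction whose head is in $X$. During the search, define
\[
\est(X)=\min\{\key(u)-h(u): u\text{ is an extracted source of }X\}+h(X)-R(X),
\]
which is infinite if there is no such source. For a singleton $\{v\}$, this is the best value obtainable by relaxing a patch arc from an extracted node to $v$.

Give each nonsingleton cluster $X$ a \emph{clock}, consisting of 385 new nodes called \emph{ticks}, with \emph{period} $q(X)=R(X)/32$. The \emph{entry} of $X$ is its first tick, and the entry of a singleton $\{v\}$ is $v$. A source $u$ of a nonsingleton $X$ is a \emph{trigger} if $h(u)\ge h(X)-4R(X)$. Thus each trigger has an arc into $X$ of length at most $8R(X)$. At least one trigger exists, because $X$ contains both ends of a skeleton edge.

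\subsection{The search}

The graph $\Gamma$ has the nodes of $H$ and the ticks of all clocks. Its edges are the hub arcs (without directions) and the skeleton edges, with their lengths divided by 256. In addition, for each clock of a cluster $X$, it has a path that starts at a member of $X$ and visits the ticks in order, with edges of length $R(X)/256$. This graph has size $O(m)$, and is connected by $(\dagger)$. All lengths and keys will be integers in units of $1/256$, so Lemma~\ref{lem:scheduler} applies. We will use three bounds on $\beta$:
\begin{itemize}
\item The ends of any arc of $H$ of length $\ell$ have $\beta\le\ell/256$.
\item Any two nodes among the members of $X$, its ticks, and the ticks of its subclusters have $\beta\le R(X)/256$.
\item If the triggers of $X$ are added to this collection, any two nodes still have $\beta\le q(X)$.
\end{itemize}

We run the scheduler with $\key(r)=0$. When a node $u$ is extracted, we make the following offers.
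\begin{enumerate}
\item For each hub arc $uv$ of length $\ell$, offer $\key(u)+\ell$ to $v$.
\item If $u$ is the first trigger of a cluster $X$ to be extracted, offer $\key(u)+q(X)$ to the entry of $X$.
\item If $u$ is a tick of $X$, offer $\key(u)+q(X)$ to the next tick, if there is one. Also, for each child $Y$ of $X$, offer $\max\{\key(u)+q(X),\ \est(Y)\}$ to the entry of $Y$.
\end{enumerate}
The bounds on $\beta$ show that all these offers are allowed. There are $O(m)$ of them.

\begin{lemma}\label{lem:sound}
Every offer to a node $v$ of $H$ is at least $\rho(v)$. If $v$ belongs to a nonsingleton cluster $X$, every offer to the entry of $X$ is at least $\rho(v)-12R(X)$. Moreover, if the final key of this entry is at most $\theta$, where $\theta\le\rho(v)$, then some tick of $X$ has final key in $(\theta-q(X),\theta]$.
\end{lemma}

\begin{proof}
Each finite offer to a node $v$ of $H$ is at least the key of an extracted node plus the length of an arc from that node to $v$. The first claim follows by induction.

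If an extracted source $u$ has an arc to $v'\in X$, then $\key(u)-h(u)+h(v')\ge\rho(v')$. Since $h$ and $\rho$ vary by at most $4R(X)$ on $X$, this gives $\est(X)\ge\rho(v)-9R(X)$. A trigger is within distance $12R(X)$ of $v$ in $B$, so its key is at least $\rho(v)-12R(X)$. This proves the second claim.

Each tick after the first receives only the offer from its predecessor. The final keys of the ticks therefore form an arithmetic progression with difference $q(X)$. Its last term is at least $\rho(v)-12R(X)+384q(X)=\rho(v)$, which proves the third claim.
\end{proof}

\subsection{Just in time}

We now show that, for each patch arc on a shortest path, the clocks tick late enough to see the key of its tail and early enough to pass that key to its head.

\begin{lemma}\label{lem:correct}
Every node $v$ of $H$ has final key $\rho(v)$.
\end{lemma}

\begin{proof}
We use induction on $\rho(v)$, the case $v=r$ being trivial. Let $uv$ be the last arc of a shortest path to $v$, and let $\ell\ge1$ be its length. By induction, $u$ is extracted with key $\rho(u)=\rho(v)-\ell$. By Lemma~\ref{lem:sound}, it suffices to find an offer to $v$ of value at most $\rho(v)$. If $uv$ is a hub arc, rule 1 makes such an offer. Otherwise, consider a patch and a direction containing $uv$.

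Let $X'$ be the largest cluster containing $v$ with $R(X')<\ell/4$. Since $h$ varies by less than $\ell$ on $X'$, we have $u\notin X'$. By $(\dagger)$, a skeleton edge of length at most $\ell$ leaves $X'$. So $X'$ is merged no later than the first round with $8^i\ge\ell$, and its parent $X$ satisfies
\[
\ell/4\le R(X)<8\ell,\qquad q(X)<\ell/4 .
\]
As $h(u)=h(v)-\ell\ge h(X)-4R(X)$, the node $u$ is a trigger of $X$. By Lemma~\ref{lem:scheduler}(a), the first extracted trigger has key at most $\rho(u)+q(X)$. By rule 2, the entry of $X$ has final key at most $\rho(u)+2q(X)<\rho(u)+\ell/2$.

For a nonsingleton cluster $Y$ with $v\in Y\subseteq X$, let $Y'$ be its child containing $v$. Call a tick $t$ of $Y$ \emph{timely} if its final key satisfies
\[
\rho(u)+\ell/4<\key(t)\le\rho(v)-R(Y')-q(Y).
\]
Lemma~\ref{lem:sound} with $\theta=\rho(u)+\ell/2$ shows that $X$ has a timely tick, because $q(X)$ and $R(X')$ are both less than $\ell/4$.

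Suppose that $Y$ has a timely tick $t$. We have $\beta(u,t)\le q(X)<\ell/4$, so Lemma~\ref{lem:scheduler}(a) implies that $t$ is extracted after $u$. At that moment
\[
\est(Y')\le\rho(u)-h(u)+h(v)-R(Y')=\rho(v)-R(Y').
\]
Both terms of the maximum in rule 3 are then at most $\rho(v)-R(Y')$, and the entry of $Y'$ receives an offer of at most this value. If $Y'=\{v\}$, we are done.

Otherwise, apply Lemma~\ref{lem:sound} to $Y'$ with $\theta=\rho(v)-R(Y')$. The resulting tick has key greater than $\rho(v)-\frac{33}{32}R(Y')>\rho(u)+\ell/4$. It also satisfies the upper bound for timeliness, since the children of $Y'$ have scale at most $R(Y')/8$, and $R(Y')/8+q(Y')<R(Y')$. Thus $Y'$ has a timely tick. Descending the hierarchy in this way, we reach $\{v\}$.
\end{proof}

\begin{lemma}\label{lem:tables}
The graph $\Gamma$ can be constructed, and all offers computed, in total time $O(m)$.
\end{lemma}

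\begin{proof}
We use table lookup on small sets, as in~\cite{GT}. Let $s=O(\log\log n)$ bound the patch sizes, and number the nodes, pieces, and clusters of each patch locally. Sets, orderings, and binary relations on these objects have encodings of $O(s^2)$ bits. Any fixed polynomial-time operation on a constant number of encodings can be tabulated, once for all patches, in time $2^{O(s^2)}=o(n)$. It then takes constant time, and an encoded set can be listed in constant time per element.

In time linear in the size of a patch, we encode its tree and pieces and sort its nodes by depth. Lookups then give its adjacency relation and its skeleton. We sort the skeleton edges by length and maintain the set of those of length at most $8^i$, so that a round of clustering is one lookup followed by listing the new clusters. When a round would merge nothing, we jump to the next round in which this set grows. That round is determined by the most significant bit of the next edge length, which can be found in constant time~\cite{FW}. The number of rounds executed is therefore linear. For each cluster and direction, a lookup gives $h(X)$, and a rank query for $h(X)-4R(X)$ followed by a lookup gives its triggers.

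During the search, each patch and direction keeps its extracted nodes ordered by $\key(u)-h(u)$. Extracting $u$ requires one insertion and rank query, and one lookup to update the encoded ordering. Another lookup gives the clusters for which $u$ is the first extracted trigger. These costs sum to $O(m)$, because the patches have total size $O(m)$. Finally, $\est(Y)$ is determined by the first source of $Y$ in the encoded ordering, which is one more lookup.
\end{proof}

\begin{theorem}\label{thm:main}
Given a biconnected graph with $m$ edges, nonnegative integer weights, and a root edge or vertex, the compact form of a minimum weight rooted cycle basis and the weights of its cycles can be computed deterministically in $O(m)$ time on the word RAM. Each basis cycle can then be listed in time proportional to its number of edges.
\end{theorem}

\begin{proof}
Compute $T$, the hubs and patches, and $\Gamma$, and run the search. By Lemmas \ref{lem:patches} and~\ref{lem:tables}, everything outside the scheduler takes $O(m)$ time. By Lemma~\ref{lem:correct}, the final keys on $H$ are the distances $\rho$.

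We check the hypothesis of Lemma~\ref{lem:scheduler}(b). Across a hub arc or skeleton edge of length $\ell$ in $H$, the keys differ by at most $8\ell$, by Lemma~\ref{lem:balanced}. Consecutive ticks of $X$ have keys differing by $R(X)/32$. For $v\in X$, the first tick has key at least $\rho(v)-12R(X)$ by Lemma~\ref{lem:sound}, and at most $\rho(v)+12R(X)+q(X)$ by rule 2. So the hypothesis holds with $c=13\cdot256$, and the scheduler also takes $O(m)$ time.

For each node of $H$ other than $r$, the offer that sets its final key identifies the last arc of a shortest path. For rule 3, this is the arc attaining $\est(\{v\})$, since that estimate lies between $\rho(v)$ and the offer. Tracing these arcs back through at most three hubs gives each node of $B$ a parent in a shortest path tree. Theorem~\ref{thm:structure} now applies, and $C_f$ has weight $\rho(f)+d(f)$.
\end{proof}

\begin{corollary}\label{cor:pairs}
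An undirected graph with nonnegative integer weights and a source $r$ can be preprocessed deterministically in $O(m+n)$ time so that, for any $v\ne r$, the minimum total weight of two internally vertex-disjoint paths from $r$ to $v$ is available in constant time. When such paths exist, an optimal pair can be listed in constant time per edge.
\end{corollary}

\begin{proof}
Two such paths form a cycle, so we treat each biconnected component containing $r$ separately. If $f$ is the parent of $v$ in the shortest path tree of $B$, then $C_f$ contains $v$ and has weight $L(v)$, by Lemma~\ref{lem:cycles}. This is optimal by Lemma~\ref{lem:lower}.
\end{proof}

\appendix

\section{Thorup's algorithm as a scheduler}
\label{sec:thorup}

We prove Lemma~\ref{lem:scheduler}. The procedure and its accounting are Thorup's~\cite{Tho99}. We include the argument because our offers are more general than edge relaxations.

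The connected components of the subgraphs of $\Gamma$ formed by edges shorter than $2^i$, for $i\ge0$, have nested vertex sets. The distinct sets form the \emph{component tree}, whose leaves are the singletons. For a non-leaf $U$ that first appears at index $i$, let $\omega(U)=2^{i-1}$. Nodes in different children of $U$ have $\beta\ge\omega(U)$, and $\omega$ at least doubles from a non-leaf to its parent. We use two deterministic word RAM tools from~\cite{Tho99}, which build on~\cite{FW2}:
\begin{itemize}
\item A minimum spanning tree of $\Gamma$ and the component tree can be constructed in linear time.
\item A sequence of keys, partitioned into intervals, can be maintained under splitting an interval, decreasing a key, and finding the interval containing a given element together with its minimum key. The total time is linear in the length of the sequence plus the number of operations.
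\end{itemize}

\paragraph{The procedure.}
Write $\min(U)$ for the least key of an unextracted node in $U$. A component is \emph{opened} when it is first visited. Visiting a leaf extracts its node. When a non-leaf $U$ is opened, we set $t(U)$ to $\min(U)$ rounded down to a multiple of $\omega(U)$. A visit to $U$ \emph{with bound $x$} repeats the following \emph{phase} while $t(U)<x$ and $U$ has an unextracted node:
\begin{enumerate}
\item Let $x'=t(U)+\omega(U)$. Visit, with bound $x'$, each previously opened child that has an unextracted node.
\item While some unopened child $U'$ has $\min(U')<x'$, visit it with bound $x'$.
\item Set $t(U)=x'$.
\end{enumerate}
The scheduler visits the root with infinite bound, halting as soon as no unextracted node has finite key. Every finite bound $x$ passed to $U$ is a multiple of $\omega(U)$. Hence $x'\le x$, and the visit ends with $t(U)=x$ unless all nodes of $U$ have been extracted.

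\paragraph{Order of extraction.}
We claim that $\min(U)\ge t(U)$ always holds for every opened non-leaf $U$. This is true when $U$ is opened. It is preserved by step 3, because at that point each child with an unextracted node either is unopened and has minimum at least $x'$, or is opened and has $t=x'$.

To see that offers preserve it, note that when $u$ is extracted, every non-leaf $J$ containing $u$ satisfies
\begin{equation}\label{eq:window}
t(J)\le\key(u)<t(J)+\omega(J).
\end{equation}
Consider an offer from $u$ to a node $v\in U$. If $u\in U$, the offer is at least $t(U)$. Otherwise, let $J$ be the smallest component containing $u$ and $U$. The offer is at least $\key(u)+\beta(u,v)\ge t(J)+\omega(J)$. This is at least the bound of the latest visit to $U$, and therefore at least $t(U)$. The claim follows. It also shows that the scheduler cannot run through phases forever while a finite key remains unextracted.

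Now suppose that $u$ is extracted before $v$, and let $J$ be the smallest component containing both. By the claim, the final key of $v$ is at least the value of $t(J)$ at the extraction of $u$. Together with~\eqref{eq:window} and $\omega(J)\le\beta(u,v)$, this proves~(a).

\paragraph{Running time.}
Assume the hypothesis of~(b), and let $M(U)$ be the total length of the minimum spanning tree edges within $U$. These edges connect $U$, so the final keys in $U$ differ by at most $cM(U)$. One of these keys is at most the value of $\min(U)$ when $U$ is opened. By the claim, $U$ therefore has at most $cM(U)/\omega(U)+2$ phases.

Each spanning tree edge within $U$ is shorter than $2\omega(U)$. Summing a geometric series, it contributes less than $4$ to $\sum_U M(U)/\omega(U)$. The total number of phases is thus linear. So is the number of visits, since every visit to a component after its first includes a phase.

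When opening $U$, allocate one bucket, a doubly linked list, for each of its possible phases. Keep each unopened child in the bucket determined by its minimum key, leaving it out if that bucket would come after the last possible phase. After visiting a child that still has an unextracted node, put it in the next bucket. Each child to be visited is then found in constant time.

The maximal unopened components are intervals in the leaf order of the component tree, and the second tool above maintains their minima. Opening a component splits its interval among its children. An offer causes at most one key decrease and one move between buckets. This proves~(b).

\section{Real weights}
\label{sec:real}

In this appendix weights may only be added and compared. A difference is stored as a pair of sums, and the divisions by constants are avoided by scaling. To obtain~\eqref{eq:strict}, we add $\varepsilon$ to every edge, compute $T$, and add $\varepsilon^2$ to every non-tree edge, for sufficiently small $\varepsilon>0$. Lexicographically ordered triples simulate this perturbation with constant overhead. The first of the two algorithms below is essentially that of Suurballe and Tarjan~\cite{ST}, combined with Theorem~\ref{thm:structure}.

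\begin{theorem}
For nonnegative real weights, the compact form of a minimum weight rooted cycle basis can be computed deterministically in time
\[
O\bigl(\min\{m+n\log n,\ m\sqrt{\log n}\,\log\log n\}\bigr).
\]
\end{theorem}

\begin{proof}
For the first bound, compute $T$ using a Fibonacci heap~\cite{FT}. Build a directed graph with a node for each $f\in F$ and for each vertical path whose number of vertices is a power of two, identifying the one-vertex paths with $V$. Each longer path receives zero-length arcs from its two halves. Each $f$ receives zero-length arcs from at most four paths whose union is $P(f)$. Add an arc of length $2(d(f)-d(v))$ from $f$ to each of its endpoints $v$ in $P(f)$. Finally, add an arc from each vertex to its parent, of twice the weight of the tree edge.

Distances from $r$ to $V\cup F$ in this graph equal $\delta$. They are at least $\delta$ by \eqref{eq:triangle} and Lemma~\ref{lem:monotone}. They are at most $\delta$ because each step of a shortest path in $B$ can be followed at a cost equal to its increase in $\delta$.

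Nodes outside $V$ have only zero-length incoming arcs, so Dijkstra's algorithm may settle each of them as soon as it is reached, keeping only $V$ in its heap. There are $O(m+n\log n)$ arcs, and the search takes $O(m+n\log n)$ time. As the parent of $f$ in $B$, take the last vertex of $V$ on the path found to $f$. As the parent of $v\ne r$, take the last $f\in F$ on the path found to $v$. Then $L(v)=L(f)$, so $v\in P(f)$ by Lemma~\ref{lem:monotone}. These parents form a shortest path tree of $B$.

For the second bound, construct $H$ and write out all its patch arcs. It has $O(m)$ nodes and $O(m\log\log n)$ arcs. Duan, Mao, Shu, and Yin~\cite{DMSY} find single-source shortest paths in a directed graph with $N$ nodes and $M$ arcs of nonnegative real length, all reachable from the source, in deterministic time $O(M\sqrt{\log N}+\sqrt{MN\log N\log\log N})$. Applying their algorithm to $G$ and then to $H$ gives the result, by Lemma~\ref{lem:balanced} and Theorem~\ref{thm:structure}.
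\end{proof}

Conversely, finding a minimum weight rooted cycle basis is at least as hard as finding undirected distances. Given a connected graph with a source $u$, add a vertex $t$ joined to every vertex by an edge of weight zero, and take $tu$ as the root edge. For each other vertex $v$, a minimum basis contains a shortest rooted cycle through $tv$. Indeed, such a cycle is a sum of basis cycles, and can be exchanged for one of them that contains $tv$. Its weight is the distance from $u$ to $v$. So the weights of the basis cycles, together with their edges at $t$, give all distances from $u$ in linear additional time. We leave open whether, for real weights, the compact form can be computed as quickly as one undirected shortest path tree.

\end{document}
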